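\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{result}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Weakly coupled Hamilton-Jacobi systems without monotonicity: convergence or universal dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large time behavior of viscosity solutions of
\[
\partial_tu_i+h_i(x,Du_i)+\sum_{j=1}^m\lambda_{ij}u_j=0,\qquad i=1,\dots,m,
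\]
on a closed manifold of dimension at least two. The matrix $\Lambda=(\lambda_{ij})$ is irreducible and its entries have arbitrary signs. Attractors can exist only if all eigenvalues of $\Lambda$ have positive real part. For such matrices we prove a dichotomy, governed by the principal eigenvalue $\sigma(\Lambda)$ of the matrix with diagonal entries $\lambda_{ii}$ and off-diagonal entries $-|\lambda_{ij}|$. If $\sigma(\Lambda)\ge0$, then for all continuous Hamiltonians of at least linear growth, every solution converges to the unique stationary solution. If $\sigma(\Lambda)<0$, then every smooth vector field on every closed manifold is realized on an attractor, up to an arbitrarily small Lipschitz perturbation and a constant rescaling of time, by Hamiltonians of the form $\frac12|p|^2-f_i(x)$. Attractors of positive entropy then occur for an open set of potentials $f$, including smooth ones. For two equations with positive diagonal coefficients, the threshold is the value $\chi=1$ of the coupling constant introduced by Ni.
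\end{abstract}

\section{Introduction and main results}

This paper is about the dynamics generated by weakly coupled systems of Hamilton-Jacobi equations. Let $M$ be a closed connected smooth Riemannian manifold with distance $d$, and let $m\ge2$. We write $D$ for the gradient in $x\in M$ and $\|\cdot\|$ for the maximum norm of $C(M,\R^m)$. The Hamiltonians $h_i:T^*M\to\R$ are always continuous and coercive, and $\Lambda=(\lambda_{ij})$ is a real $m\times m$ matrix. We consider
\begin{equation}\label{E}
\partial_tu_i+h_i(x,Du_i)+\sum_{j=1}^m\lambda_{ij}u_j=0,\qquad x\in M,\quad i\in\{1,\dots,m\}.
\end{equation}
A solution is a continuous map $u$ whose $i$th component solves the $i$th equation in the viscosity sense for each $i$. Every initial datum $\varphi\in C(M,\R^m)$ has a unique solution $u(\cdot,t)=S_t\varphi$, see Appendix \ref{AppA}.

\begin{definition}
A nonempty compact set $\mathcal A\subset C(M,\R^m)$ is an \emph{attractor} if $S_t\mathcal A=\mathcal A$ for all $t\ge0$ and $\mathcal A$ has a neighborhood $\mathcal U$ such that $\sup_{\varphi\in\mathcal U}\dist(S_t\varphi,\mathcal A)\to0$ as $t\to+\infty$.
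\end{definition}

Most of the theory of (\ref{E}) rests on the monotonicity condition
\begin{equation}\label{mono}
\lambda_{ij}\le0\quad(i\ne j),\qquad \sum_{j=1}^m\lambda_{ij}\ge0,
\end{equation}
which makes $S_t$ order preserving and nonexpansive. The work closest to ours falls into three groups.
\begin{itemize}
\item[$\centerdot$] Monotone systems. Existence and comparison go back to \cite{EL,IK}, and Aubry sets are studied in \cite{DZ}. Large time convergence is proved in \cite{CGMT,CLLN,MT,Ng} under assumptions of convexity type.
\item[$\centerdot$] Single equations that are not increasing in the unknown. Time periodic solutions are constructed in \cite{WYZ}, and criteria for the stability of stationary solutions are given in \cite{NY}. The semigroup is still order preserving, so every attractor contains a stationary solution, by a theorem of Hirsch \cite{Hi}.
\item[$\centerdot$] Non-monotone systems. A representation formula is obtained in \cite{JWY}. Ni \cite{Ni} proves that two superlinear equations, each strictly monotone in its own unknown and convex in $p$ if it is decreasing, have a stationary solution when a coupling constant $\chi$ is less than one. For linear coupling,
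\begin{equation}\label{chi}
\chi=\max_M|\lambda_{12}/\lambda_{11}|\cdot\max_M|\lambda_{21}/\lambda_{22}|.
\end{equation}
Convergence is proved there when $\chi<1$, $\lambda_{ii}>0$ and $\lambda_{12},\lambda_{21}<0$. For other signs, \cite[Section 1.3]{Ni} gives periodic examples and leaves open both the large time behavior and the borderline case $\chi=1$.
\end{itemize}

We ask which coupling matrices force convergence, and what can happen for the others. When $\dim M\ge2$, we answer this for all constant irreducible matrices.

We call $\Lambda$ \emph{stable} if all its eigenvalues have positive real part. If $\Lambda$ is irreducible, the Perron-Frobenius theorem gives a unique number $\sigma(\Lambda)\in\R$ for which
\begin{equation}\label{sigma}
\lambda_{ii}\xi_i-\sum_{j\ne i}|\lambda_{ij}|\xi_j=\sigma(\Lambda)\xi_i,\qquad i\in\{1,\dots,m\},
\end{equation}
has a solution $\xi$ with positive entries. If $m=2$ and $\lambda_{11},\lambda_{22}>0$, then $\sigma(\Lambda)$ has the sign of $1-\chi$.

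\subsection{Strong coupling}

Here we fix $M$, its metric and $\Lambda$, and we vary only the potential $f=(f_1,\dots,f_m)$ in
\begin{equation}\label{Q}
\partial_tu_i+\tfrac12|Du_i|^2+\sum_{j=1}^m\lambda_{ij}u_j=f_i(x),\qquad i\in\{1,\dots,m\}.
\end{equation}
The assumption is
\begin{itemize}
\item[\textbf{(U)}] $\dim M\ge2$, the matrix $\Lambda$ is constant, irreducible and stable, and $\sigma(\Lambda)<0$.
\end{itemize}
For a vector field $Y$ on a closed submanifold $N$ of some $\R^n$, let $\Phi^Y_t$ be its flow, and let $\|Y\|_{\rm Lip}$ be the sum of its maximum norm and its Lipschitz constant.

\begin{result}\label{T1}
Assume {\rm(U)}. Let $X$ be a smooth vector field on a closed connected manifold $N$ of any dimension, and let $\eps_0>0$. Then there exist a Lipschitz potential $f$, a constant $\kappa>0$, a vector field $Y$ on $N$ with $\|Y-X\|_{\rm Lip}<\eps_0$, and a bi-Lipschitz embedding $\iota:N\to C(M,\R^m)$, such that $\iota(N)$ is an attractor of {\rm(\ref{Q})} and
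\[
S_t\circ\iota=\iota\circ\Phi^Y_{\kappa t}\qquad\text{for all }t\ge0.
\]
\end{result}

For instance, $N=\mathbb S^1$ and $X\ne0$ give an asymptotically stable periodic orbit. The next result holds on open sets of potentials, and hence for smooth Tonelli Hamiltonians.

\begin{result}\label{T2}
Assume {\rm(U)}.
\begin{itemize}
\item[\rm(i)] Given $N$, $X$ and $\eps_0$ as above, there are $\kappa>0$ and a nonempty open set of potentials $f\in C(M,\R^m)$ for which {\rm(\ref{Q})} has an attractor $\mathcal A_f$ with a Lipschitz surjection $q:\mathcal A_f\to N$ satisfying
\begin{equation}\label{approx}
\dist\big(q(S_t\varphi),\Phi^X_{\kappa t}(q(\varphi))\big)<\eps_0,\qquad \varphi\in\mathcal A_f,\quad 0\le\kappa t\le1/\eps_0.
\end{equation}
\item[\rm(ii)] For a nonempty open set of potentials $f\in C(M,\R^m)$, the system {\rm(\ref{Q})} has an attractor that has positive topological entropy and contains no stationary solution.
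\end{itemize}
\end{result}

\begin{remark}
The idea of realizing vector fields on invariant manifolds of a PDE was developed for parabolic equations by Pol\'a\v cik \cite{Po}, see also \cite{DP}. Vakulenko \cite{Va} applied it to dissipative systems and neural networks, and Torres de Lizaur \cite{To} proved a result of this kind for the Euler equations. The usual tool for dissipative equations is a center manifold of a smooth semiflow. It is not available here, since $S_t$ is only Lipschitz and solutions have shocks. We work with minimizing curves instead, and the shocks themselves produce the nonlinearity of $Y$.
\end{remark}

\begin{remark}
The attractors above are not claimed to attract all solutions. The exact conjugacy in Theorem \ref{T1} uses conical wells in the potential, so for smooth potentials we prove only Theorem \ref{T2}. We do not know whether the two theorems hold on the circle, but see Example \ref{ex2}.
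\end{remark}

\subsection{Diagonally dominant coupling}

In the next theorem $\Lambda$ may depend continuously on $x$. A \emph{walk} is a sequence of indices $i_0,\dots,i_l$ in which consecutive indices are distinct. It is \emph{negative} if $\prod_{s<l}(-\lambda_{i_si_{s+1}}(x))<0$ for all $x$. We call $\Lambda$ \emph{frustrated} if every index lies on a negative closed walk. For $m=2$ this means $\lambda_{12}\lambda_{21}<0$. We use two conditions.
\begin{itemize}
\item[\textbf{(D)}] There are $\xi_1,\dots,\xi_m>0$ and $\sigma_0\ge0$ with $\lambda_{ii}(x)\xi_i-\sum_{j\ne i}|\lambda_{ij}(x)|\xi_j\ge\sigma_0\xi_i$ for all $x$ and $i$.
\item[\textbf{(L)}] There is $C>0$ with $h_i(x,p)\ge C^{-1}|p|-C$ for all $(x,p)$ and $i$.
\end{itemize}

\begin{result}\label{T3}
Assume {\rm(D)}. If $\sigma_0=0$, assume also that $\Lambda$ is frustrated and that {\rm(L)} holds. Then {\rm(\ref{E})} has exactly one stationary solution $v$, and $S_t\varphi\to v$ uniformly for every $\varphi\in C(M,\R^m)$. If $\sigma_0>0$, then $\|S_t\varphi-v\|=O(e^{-\sigma_0t})$.
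\end{result}

The case $\sigma_0>0$ is a routine contraction argument. The case $\sigma_0=0$ adapts Taussky's proof that irreducibly diagonally dominant matrices are invertible \cite{Ta}. For two equations with $\lambda_{ii}(x)>0$, the theorem covers $\chi<1$ with any signs, and $\chi=1$ with $\lambda_{12}\lambda_{21}<0$. Together, the three theorems give the following classification.

\begin{corollary}\label{cor}
Let $\dim M\ge2$ and let $\Lambda$ be constant and irreducible.
\begin{itemize}
\item[\rm(1)] If $\Lambda$ is not stable, then {\rm(\ref{E})} has no attractor, whatever the Hamiltonians are.
\item[\rm(2)] If $\Lambda$ is stable and $\sigma(\Lambda)\ge0$, then for all Hamiltonians satisfying {\rm(L)}, every solution converges to the unique stationary solution.
\item[\rm(3)] If $\Lambda$ is stable and $\sigma(\Lambda)<0$, then the conclusions of Theorems \ref{T1} and \ref{T2} hold.
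\end{itemize}
\end{corollary}

For a positive diagonal, $\sigma(\Lambda)>0$ is the condition of Chazan and Miranker \cite{CM} for the convergence of all asynchronous relaxations of a linear system with matrix $\Lambda$. The mechanism behind Lemma \ref{amp} below is the same as theirs: if each component can choose which values of the others it reads, then cancellations between the entries of $\Lambda$ can be avoided.

\subsection{Examples with two equations}

\begin{example}\label{ex1}
For $b>0$ consider
\[
\left\{
\begin{aligned}
&\partial_tu_1+\tfrac12|Du_1|^2+u_1+bu_2=f_1(x),\\
&\partial_tu_2+\tfrac12|Du_2|^2+u_2-bu_1=f_2(x)
\end{aligned}
\right.
\]
on the flat two-dimensional torus. The eigenvalues of $\Lambda$ have real part $1$ for every $b$, while $\sigma(\Lambda)=1-b$ and $\chi=b^2$. For $b\le1$ all solutions converge, for every $f$. This includes the matrix of \cite[Example 1.1]{Ni}, where $b=1$. For each $b>1$, suitable potentials produce attractors of any dimension, and chaotic ones.
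\end{example}

\begin{example}\label{ex2}
The threshold $\chi=1$ for convergence to a unique stationary solution is also sharp on the circle. Keep the matrix of Example \ref{ex1}, with $b>1$. Let $w:\mathbb S^1\to\R^2$ be a regular parametrization of a smooth convex curve of positive curvature, inscribed in the square $[-b,b]^2$ and touching it at $\pm(b,-1)$ and $\pm(1,b)$. The zeros of $w_i'$ are simple and are zeros of $(\Lambda w)_i$. Therefore
\[
h_i(x,p)=\tfrac12p\,(p-w_i'(x))-\frac{(\Lambda w)_i(x)}{w_i'(x)}\,p
\]
is a smooth Tonelli Hamiltonian. Both $0$ and $w$ are stationary solutions of (\ref{E}).
\end{example}

Sections \ref{S2} and \ref{S3} contain the proofs of Theorems \ref{T1} and \ref{T2}. Appendix \ref{AppA} collects what we need about the Cauchy problem. Theorem \ref{T3} and Corollary \ref{cor} are proved in Appendix \ref{AppB}.

\section{Proof of Theorem \ref{T1}}\label{S2}

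The proof has three parts.
\begin{itemize}
\item We define circuits, which are finite networks of delayed integrals and minima with coefficients taken from $\Lambda$. Under (U), they can multiply a signal by any real number.
\item We build a given circuit into the potential. The minimizing curves of the $i$th equation run along a graph in $M$. They cross it almost instantly, except for some slow arcs on which $u_i$ feels the other components.
\item We choose a circuit with $n$ feedback loops of gain one. This creates $n$ slow variables, which we drive by $X$.
\end{itemize}

Assume (U). The trace of $\Lambda$ is positive, so after relabeling we have $\lambda:=\lambda_{11}>0$. Put $\vs_{ij}=\operatorname{sgn}(-\lambda_{ij})$. A \emph{kernel} is a bounded probability density with compact support in $[0,\infty)$. Given $\nu>0$ and a bounded function $z$ on a half-line $(-\infty,t_0]$, with values in $\R^n$ or in $C(M,\R^m)$, we set
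\[
|z|_t=\sup_{s\ge0}e^{-\nu s}|z(t-s)|,\qquad\text{so that}\quad |z|_{t-s}\le e^{\nu s}|z|_t .
\]

\subsection{Circuits}

\begin{lemma}\label{frus}
A constant, irreducible and stable matrix with $\sigma(\Lambda)\le0$ is frustrated.
\end{lemma}
\begin{proof}
Consider only walks along nonzero entries. Suppose that no closed walk is negative. Then all walks from $i$ to $1$ have the same sign $\vs_i$, and $\vs_i=\vs_{ij}\vs_j$ whenever $i\neq j$ and $\lambda_{ij}\ne0$. By (\ref{sigma}), $(\vs_i\xi_i)_i$ is an eigenvector of $\Lambda$ with eigenvalue $\sigma(\Lambda)\le0$, which is impossible. Hence some index $j$ lies on a negative closed walk. Given $i$, take a walk from $i$ to $j$ and back. Either it is negative, or it becomes negative when the closed walk at $j$ is inserted.
\end{proof}

Let $G_{ii}=0$ and $G_{ij}=|\lambda_{ij}|\int_0^\tau e^{-\lambda_{ii}s}ds$ for $i\ne j$. By (\ref{sigma}), $\lambda_{ii}-\sigma(\Lambda)>0$ and
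\[
\frac{(G\xi)_i}{\xi_i}=(\lambda_{ii}-\sigma(\Lambda))\int_0^\tau e^{-\lambda_{ii}s}ds.
\]
As $\tau\to\infty$, this tends to $1-\sigma(\Lambda)/\lambda_{ii}>1$ if $\lambda_{ii}>0$, and to $+\infty$ otherwise. We fix $\tau$ so that
\begin{equation}\label{gain}
(G\xi)_i>\xi_i\qquad\text{for all }i.
\end{equation}

\begin{definition}
A \emph{circuit} is a finite ordered list of \emph{units}, each of which has a \emph{type} in $\{1,\dots,m\}$. The list begins with the \emph{sources}: $n$ \emph{inputs} $\alpha=1,\dots,n$ of type $1$, and one \emph{null unit} of each type. Every other unit $a$, say of type $i$, has a finite nonempty set of \emph{branches}. A branch $r$ consists of a number $b_r$ and, for each $j\ne i$, a step function $\pi_{rj}$ on $[0,\tau]$ whose values are units of type $j$ preceding $a$. Finally, a unit $a_{\alpha j}$ of type $j$ is specified for each input $\alpha$ and each $j\ne1$.
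\end{definition}

Let $y=(y_1,\dots,y_n)$ and $\beta_0$ be bounded continuous functions on $(-\infty,t_0]$. The \emph{signal} $\Psi_a$ of a unit is $y_\alpha$ for the input $\alpha$, and $0$ for a null unit. For any other unit of type $i$ it is
\begin{equation}\label{signal}
\Psi_a=\min_rP_r,\qquad
P_r(t)=\int_0^\tau e^{-\lambda_{ii}s}\Big(b_r\beta_0(t-s)-\sum_{j\ne i}\lambda_{ij}\Psi_{\pi_{rj}(s)}(t-s)\Big)ds,
\end{equation}
where $r$ runs over the branches of $a$. The \emph{outputs} are $F_\alpha=-\sum_{j\ne1}\lambda_{1j}\Psi_{a_{\alpha j}}$.

We also need to compare two functions $y,y'$ with the same $\beta_0$. The symbol $\Delta$ always denotes the difference of corresponding quantities, for example $\Delta y=y-y'$. Given $\eta>0$, a branch $r$ of $a$ is \emph{active} at time $t$ if $P_r(t)\le\Psi_a(t)+\eta$ for at least one of $y$ and $y'$. Put $E_a=0$ for the sources, and
\begin{equation}\label{Ea}
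E_a(t)=\max_{r\text{ active}}\Big\{|\Delta P_r(t)-\Delta\Psi_a(t)|+\int_0^\tau e^{-\lambda_{ii}s}\sum_{j\ne i}|\lambda_{ij}|E_{\pi_{rj}(s)}(t-s)\,ds\Big\}
\end{equation}
for the other units. This bounds the error caused by confusing active branches. We set $E^\alpha=\sum_{j\ne1}|\lambda_{1j}|E_{a_{\alpha j}}$. By induction, $|\Delta\Psi_a(t)|+E_a(t)\le C|\Delta y|_t$, with $C$ depending only on the circuit and $\nu$.

\begin{lemma}\label{amp}
Let $a$ be a unit, $i$ a type and $\theta\in\R$. One can append units with one branch each, and obtain a unit $a'$ of type $i$ such that
\[
\Psi_{a'}=\theta\,\rho*\Psi_a,\qquad E_{a'}=|\theta|\,\rho*E_a .
\]
The kernel $\rho$ depends only on $\theta$ and the two types, and its support stays bounded when $\theta$ does.
\end{lemma}
\begin{proof}
For $\theta=0$ take a null unit. Let $\theta\ne0$. Define a matrix $\widehat G$ indexed by the pairs $(j,\vs)\in\{1,\dots,m\}\times\{\pm1\}$: its entry in row $(j,\vs)$ and column $(j',\vs\vs_{jj'})$ is $G_{jj'}$ when $G_{jj'}\neq0$, and its other entries vanish. It is irreducible by Lemma \ref{frus}, and its spectral radius exceeds one by (\ref{gain}). Hence each entry of $\widehat G^l$ is unbounded in $l$.

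Let $j_0$ be the type of $a$. We construct units $(j,\vs,l)$ of type $j$. For $l=0$, let $(j_0,+1,0)=a$ and let the others be null. The unit $(j,\vs,l+1)$ has one branch $r$, with $b_r=0$ and $\pi_{rj'}\equiv(j',\vs\vs_{jj'},l)$, or $\pi_{rj'}$ null if $\lambda_{jj'}=0$. By induction, for $l\ge1$ the unit $(j,\vs,l)$ has $\Psi=\vs\,\tilde\rho*\Psi_a$ and $E=\tilde\rho*E_a$. Here $\tilde\rho\ge0$ is bounded and supported in $[0,l\tau]$, and its integral is the entry of $\widehat G^l$ in row $(j,\vs)$ and column $(j_0,+1)$.

Take the first $l\ge1$ for which the integral belonging to $(i,\operatorname{sgn}\theta,l)$ is at least $|\theta|$. Replace the step functions of this unit by null units on $(\tau',\tau]$. The integral is continuous in $\tau'$ and vanishes for $\tau'=0$, so it equals $|\theta|$ for some $\tau'$.
\end{proof}

We can now form linear combinations. Let $a_1,\dots,a_L$ be units, $\theta_0,\dots,\theta_L\in\R$, and $i$ a type. Choose $j\ne i$ with $\lambda_{ij}\ne0$ and cut $[0,\tau]$ into $L$ equal intervals. On the $l$th interval, let $\pi_{rj}$ be a unit obtained from $a_l$ by Lemma \ref{amp} with a suitable factor. Let the other step functions be null. With a suitable $b_r$, this is a branch of type $i$ with
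\begin{equation}\label{sum}
P_r=\theta_0\,\rho_0*\beta_0+\sum_{l=1}^L\theta_l\,\rho_l*\Psi_{a_l},
\end{equation}
and the integral in (\ref{Ea}) equals $\sum_l|\theta_l|\rho_l*E_{a_l}$. The kernel $\rho_l$ does not depend on the coefficients other than $\theta_l$. The supports are bounded in terms of $\Lambda$, $L$ and an upper bound for the $|\theta_l|$.

\subsection{Building a circuit into the potential}

In this subsection we prove the following result. Time dependent potentials are included because they will be used to reach every point of $N$.

\begin{proposition}\label{real}
Let a circuit and numbers $B\ge1$, $\nu>0$, $\eta>0$ be given. There exist points $p_1,\dots,p_n\in M$, Lipschitz maps $\bar u,\bar f,g^0,\dots,g^n:M\to\R^m$, and constants $\delta,R,C_0>0$, such that $\bar u$ is a stationary solution of {\rm(\ref{Q})} with $f=\bar f$ and the following holds.

A \emph{control} is a smooth map $\beta=(\beta_0,\dots,\beta_n)$ on $\R$ with $|\beta|,|\dot\beta|\le B$. Call $v:M\times(-\infty,t_0]\to\R^m$ \emph{admissible} for $\beta$ if $\bar u+\delta v$ solves {\rm(\ref{Q})} with
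\[
f=\bar f+\delta g,\qquad g(x,t)=\sum_{\alpha=0}^n\beta_\alpha(t)g^\alpha(x),
\]
and if $\|v(\cdot,t)\|\le R$ and $|y(t)|\le B$ for all $t\le t_0$, where $y_\alpha(t)=v_1(p_\alpha,t)$.
\begin{itemize}
\item[\rm(a)] If $v$ is admissible, then $y$ is $C^1$, $\|v(\cdot,t)\|\le R/2$, and
\[
|\dot y_\alpha+\lambda y_\alpha-F_\alpha-\beta_\alpha|\le\eta,\qquad\alpha=1,\dots,n .
\]
\item[\rm(b)] If $v$ and $v'$ are admissible for the same control, then $|\Delta v|_t\le C_0|\Delta y|_t$ and
\[
|\Delta\dot y_\alpha+\lambda\Delta y_\alpha-\Delta F_\alpha|(t)\le E^\alpha(t)+\eta|\Delta y|_t,\qquad\alpha=1,\dots,n .
\]
\end{itemize}
\end{proposition}

We first draw one graph for each type. We then use three large parameters $R$, $K$ and $k$, chosen in this order. In this subsection, $C$ may depend on the circuit, the graphs, $B$ and $\nu$, but not on $R$, $K$ or $k$. A constant $C_K$ may also depend on $R$ and $K$.

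\medskip
\noindent\textbf{The graphs.}
Choose distinct points $o,p_1,\dots,p_n$ in $M$. The \emph{wells} of type $i$ are the points of
\[
O_1=\{o,p_1,\dots,p_n\},\qquad O_i=\{o\}\quad(i\ne1).
\]
For each branch $r$, cut $[0,\tau]$ into finitely many intervals $J$ on whose interiors all $\pi_{rj}$ are constant. For each pair $(r,J)$ choose a smooth closed arc in $M$, called a \emph{pad}. The pads are pairwise disjoint and avoid $O_1$. The pad $(r,J)$ has the type of the unit to which $r$ belongs, and it \emph{reads} the units $\pi_{rj}|_J$.

For each $i$ we need an embedded graph $\Gamma_i\subset M$ of the following form. Each unit $a$ of type $i$ has a vertex $x_a$. It is $o$ for the null unit, $p_\alpha$ for the input $\alpha$, and a new vertex otherwise.
\begin{itemize}
\item Each branch $r$ of $a$ is an edge from $x_a$ to $o$. Its interior contains the pads $(r,J)$, in the order of the intervals $J$.
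\item One more edge, the \emph{tail} of $a$, starts at $x_a$ and has a free end. Its interior contains all pads that read $a$, and all points $p_\alpha$ with $a_{\alpha i}=a$.
\end{itemize}
Such a graph exists. The abstract graph is planar, because it consists of bundles of parallel edges at $o$ together with pendant or isolated edges. Each pad and each point of $O_1$ is required to occur in it exactly once. Draw it with polygonal edges in a two-dimensional coordinate disc, and mark disjoint straight segments and points at the required places. Since $M$ is connected and $\dim M\ge2$, a diffeomorphism of $M$ carries these segments and points to the pads and to the points of $O_1$. Indeed, one can shrink the arcs, move them one at a time, and extend the isotopy.

Thus $\Gamma_i$ is a finite union of smooth arcs that meet at nonzero angles. Graphs of different types may cross. Note that a pad of type $i$ lies on one tail of each type $j\ne i$.

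\medskip
\noindent\textbf{The speeds.}
We define $c_i:M\to[0,\infty)$. On a pad $(r,J)$ of type $i$, let $c_i$ be the length of the pad divided by $|J|$. On the tails of $\Gamma_i$, let $c_i=K$. On the rest of a branch, let $c_i$ be the constant for which the integral of $c_i$ along the whole branch equals $K(1+\operatorname{length}\Gamma_i)$. For large $K$, this constant lies in $[K,CK]$. Where several values meet, take the smallest one. Put $c_i=0$ on $O_i$.

Let $\phi^\Gamma_i(x)$ be the integral of $c_i$ from $x\in\Gamma_i$ to a well, taken along the tails toward the vertices $x_a$ and along the branches toward $o$. It is well defined because all branches have the same integral. The angles of $\Gamma_i$ are nonzero, so $\phi^\Gamma_i$ is $CK$-Lipschitz for $d$. Extend it to $M$ with the same Lipschitz constant. Outside $\Gamma_i$, put $c_i=C_1K$, where $C_1$ is independent of $K$ and $C_1K$ exceeds both this Lipschitz constant and $\max_{\Gamma_i}c_i$. Then $c_i$ is lower semicontinuous, and $\frac12c_i^2\ge c_*$ outside $O_i$ for some $c_*>0$.

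Let $\phi_i(x)$ be the infimum of $\int c_i(\gamma)|\dot\gamma|$ over all curves from $x$ to $O_i$. Then $0\le\phi_i\le CK$. Put $T=2+\sum_{(r,J)}|J|$. A \emph{ray} of type $i$ is an absolutely continuous curve $\gamma:[0,T]\to M$ such that
\[
|\dot\gamma|=c_i(\gamma)\quad\text{and}\quad(\phi_i\circ\gamma)'=-c_i(\gamma)^2\qquad\text{a.e.}
\]

\begin{lemma}\label{rays}
Let $K$ be large. A ray $\gamma$ of type $i$ first reaches $O_i$ at a time $s_\gamma\le T-1$, and is constant afterwards. Before $s_\gamma$, it spends a time at most $C/K$ outside the pads of type $i$. The rays starting on the tail of a unit $a$ of type $i$ are exactly the curves that run with speed $c_i$ along the tail to $x_a$, then along one branch of $a$ to $o$ if $a$ is not a source, and then rest.
\end{lemma}
\begin{proof}
The function $\phi_i\circ\gamma$ decreases strictly until $\gamma$ reaches $O_i=\{\phi_i=0\}$, and it vanishes afterwards. So $\gamma$ is injective up to that time and spends at most the time $|J|$ on a pad $(r,J)$ of type $i$. Outside these pads and $O_i$ we have $c_i\ge K$, while $\int c_i(\gamma)^2\le CK$. This proves the first two assertions.

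Every absolutely continuous curve satisfies $|(\phi_i^\Gamma\circ\gamma)'|\le c_i(\gamma)|\dot\gamma|$ a.e. The inequality is strict where $\gamma\notin\Gamma_i$ and $\dot\gamma\ne0$. Hence $\phi_i=\phi_i^\Gamma$ on $\Gamma_i$, and the curves described are rays. Conversely, a ray starting on $\Gamma_i$ has $\int c_i(\gamma)|\dot\gamma|=\phi_i^\Gamma(\gamma(0))$. So it stays in $\Gamma_i$, and $\phi^\Gamma_i$ decreases strictly along it until $s_\gamma$.
\end{proof}

\noindent\textbf{The potential.}
Define
\[
W_i^k(x)=\min_{x'\in M}\big\{\tfrac12c_i(x')^2+k\,d(x,x')\big\}.
\]
These Lipschitz functions increase to $\frac12c_i^2$ as $k\to\infty$, and
\begin{equation}\label{cone}
\min\{k\,d(x,O_i),c_*\}\le W_i^k(x)\le\min\{k\,d(x,O_i),C_K\}.
\end{equation}
We say that a point is \emph{near} a set if its distance to the set is at most $K^2/k$. If $W_i^k(x)<K^2/2$, then $x$ is near $O_i$ or near a pad of type $i$.

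Define $\phi_i^k$ like $\phi_i$, with $(2W_i^k)^{1/2}$ in place of $c_i$. As a distance function from the zero set of $W_i^k$, it solves $\frac12|D\phi_i^k|^2=W_i^k$ on $M$. Moreover, $\phi_i^k$ increases to $\phi_i$. To see this, stop an almost minimizing curve for $\phi_i^k(x)$ when it comes within $c_*/k$ of $O_i$. By (\ref{cone}) these curves have bounded length. A limit curve joins $x$ to $O_i$, and its $(2W_i^l)^{1/2}$-length is at most $\lim_k\phi_i^k(x)$ for every $l$. Now let $l\to\infty$. The convergence is uniform because the $\phi_i^k$ are equi-Lipschitz. We set
\[
\bar u=\phi^k,\qquad\bar f=W^k+\Lambda\phi^k,\qquad\delta=\big(k^{-1}+\|\phi-\phi^k\|\big)^{1/2},
\]
so that $\delta\to0$ as $k\to\infty$.

The maps $g^\alpha$ are smooth and independent of $R,K,k$. The map $g^0$ vanishes on $O_1$, and $g_i^0=b_r$ on the pads $(r,J)$ of type $i$. For $\alpha\ge1$, the map $g^\alpha$ vanishes on all pads and on $O_1\setminus\{p_\alpha\}$, and $g_1^\alpha(p_\alpha)=1$.

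Let $v$ be admissible, and let $\gamma:[0,T]\to M$ be an $H^1$ curve with $\gamma(0)=x$. Put
\[
e_\gamma=\tfrac12|\dot\gamma|^2+W_i^k(\gamma)+(\phi_i^k\circ\gamma)'\ \ge0 .
\]
By Lemma \ref{lip}, $\bar u+\delta v$ is Lipschitz with a constant $C_K$. The Lax-Oleinik formula (\ref{LO}) gives
\begin{equation}\label{diff}
-\frac d{ds}v_i(\gamma(s),t-s)\le\frac{e_\gamma(s)}\delta+(g-\Lambda v)_i(\gamma(s),t-s)\qquad\text{a.e.}
\end{equation}
For each $(x,t)$ and $i$, there is a curve for which equality holds. We call it \emph{optimal}. For $0\le s_*\le T$, integration gives
\begin{equation}\label{rep}
\begin{aligned}
v_i(x,t)\le{}&e^{-\lambda_{ii}s_*}v_i(\gamma(s_*),t-s_*)\\
&+\int_0^{s_*}e^{-\lambda_{ii}s}\Big(\frac{e_\gamma(s)}\delta+\Big(g_i-\sum_{j\ne i}\lambda_{ij}v_j\Big)(\gamma(s),t-s)\Big)ds,
\end{aligned}
\end{equation}
with equality for optimal curves. The next lemma shows that optimal curves reach the wells exactly. This is what makes the dynamics finite dimensional.

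\begin{lemma}\label{opt}
Fix $R$ and $K$. For a sequence $k\to\infty$, let $\gamma_k$ be an optimal curve of type $i$ for some admissible $v$, which may depend on $k$. Along a subsequence, $\gamma_k$ converges uniformly to a ray $\gamma$, and there are times $s_k\to s_\gamma$ with $\gamma_k(s_k)=\gamma(s_\gamma)$. If $\gamma_k(0)\in O_i$, then $\gamma_k$ is constant on $[0,1/2]$ for large $k$.
\end{lemma}
\begin{proof}
Equality in (\ref{diff}) gives $\int_0^Te_{\gamma_k}\le C_K\delta$, that is,
\begin{equation}\label{action}
\int_0^T\big(\tfrac12|\dot\gamma_k|^2+W_i^k(\gamma_k)\big)ds\le\phi_i^k(\gamma_k(0))-\phi_i^k(\gamma_k(T))+C_K\delta .
\end{equation}
A subsequence converges to a curve $\gamma$, uniformly and weakly in $H^1$. Since $W_i^k\ge W_i^l$ for $k\ge l$, lower semicontinuity and monotone convergence yield
\[
\int_0^T\tfrac12\big(|\dot\gamma|^2+c_i(\gamma)^2\big)ds\le\phi_i(\gamma(0))-\phi_i(\gamma(T)).
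\]
But $-(\phi_i\circ\gamma)'\le c_i(\gamma)|\dot\gamma|\le\frac12(|\dot\gamma|^2+c_i(\gamma)^2)$ a.e. Both inequalities are therefore equalities, and $\gamma$ is a ray.

Let $p=\gamma(s_\gamma)$, $I=[s_\gamma,T]$ and
\[
\theta_k=\max\Big\{\frac1k,\ \max_{I}d(\gamma_k,p)\Big\}\to0,\qquad\omega(s)=\min\{k\,d(\gamma_k(s),p),1\}.
\]
Then $d(\gamma_k,p)\le\theta_k\omega$ on $I$. The function $U=\delta(g-\Lambda v)_i$ is $C_K$-Lipschitz. Put
\[
V(x,s)=W_i^k(x)+U(x,t-s)-U(p,t-s).
\]
By (\ref{cone}), for large $k$ and $d(x,p)\le\theta_k$,
\[
C_K^{-1}\min\{k\,d(x,p),1\}\le V(x,s)\le C_K\min\{k\,d(x,p),1\}.
\]
On each subinterval, $\gamma_k$ minimizes $\int(\frac12|\dot\gamma|^2+V)$ among curves with the same endpoints. Let $s,s'\in I$ with $s'-s\ge2\theta_k$. Compare $\gamma_k$ on $[s,s']$ with the curve that goes to $p$ along a geodesic with speed $\omega(s)^{1/2}$, waits there, and goes to $\gamma_k(s')$ with speed $\omega(s')^{1/2}$. The two trips last at most $\theta_k\omega(s)^{1/2}$ and $\theta_k\omega(s')^{1/2}$. We obtain
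\[
\int_s^{s'}\omega\le C_K\theta_k\big(\omega(s)+\omega(s')\big)^{3/2}.
\]
Thus $Q(l)=\int_{s_\gamma+l}^{T-l}\omega$ satisfies $Q(0)\le C_K\theta_k$ and $Q\le C_K\theta_k(-Q')^{3/2}$ on $[0,1/4]$. As long as $Q>0$, this gives $(Q^{1/3})'\le-\frac13(C_K\theta_k)^{-2/3}$. Hence $Q(l_k)=0$ for some $l_k=O(\theta_k)$, and $\gamma_k=p$ on $[s_\gamma+l_k,T-l_k]$.

If $\gamma_k(0)\in O_i$, then $s_\gamma=0$ and $\gamma_k(0)=\gamma_k(1/2)=p$ for large $k$. Comparison with the constant curve gives $\omega=0$ on $[0,1/2]$. Since this applies to every subsequence, the last assertion follows.
\end{proof}

\noindent{\it Proof of Proposition \ref{real}.}
Let $R\ge1$, let $K$ be large, and let $k$ be large in terms of $R$ and $K$. By Lemma \ref{opt} and equality in (\ref{diff}), we have $\partial_tv_i+(\Lambda v)_i=g_i$ at the points of $O_i$. In particular, $v(o,\cdot)$ is a bounded solution of $\dot z+\Lambda z=0$ on $(-\infty,t_0]$. Since $\Lambda$ is stable,
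\begin{equation}\label{wells}
v(o,\cdot)=0,\qquad\dot y_\alpha+\lambda y_\alpha=\beta_\alpha-\sum_{j\ne1}\lambda_{1j}v_j(p_\alpha,\cdot).
\end{equation}

Fix a type $i$. Call a curve $\gamma:[0,s_*]\to M$ with $s_*\le T$ \emph{regular} if $\gamma(s_*)\in O_i$ and $\gamma(s)$ is near a pad of type $i$ for all $s$ outside a set of measure $C/K$. Say that it \emph{follows} the branch $r$ if, in addition, $\gamma(s_*)=o$, $|s_*-\tau|\le C/K$, and outside such a set $\gamma(s)$ is near the pad $(r,J)$ with $s\in J$. We claim the following.
\begin{itemize}
\item[(P1)] Every optimal curve, stopped at a suitable time, is regular. If it starts near the tail of a unit $a$ of type $i$, then it follows a branch of $a$, or, if $a$ is a source, it ends at $x_a$ with $s_*\le C/K$.
\item[(P2)] Every $x\in M$ is the starting point of a regular curve with $\int e_\gamma\le\delta/K$. If $x$ is near the tail of $a$, this curve can be chosen to follow any given branch of $a$, or, if $a$ is a source, to end at $x_a$ with $s_*\le C/K$.
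\end{itemize}
It suffices to check (P1) along a subsequence as in Lemma \ref{opt}, with $s_*=s_k$. By (\ref{action}), the set where $W_i^k(\gamma_k)\ge K^2/2$ has measure at most $C/K$. At all other times, $\gamma_k$ is near $O_i$ or near a pad of type $i$. By uniform convergence, the time spent near $O_i$ before $s_k$ tends to zero. Also, when $\gamma(s)$ lies on a pad, $\gamma_k(s)$ cannot be near any other pad. So (P1) follows from Lemma \ref{rays}.

For (P2), Lemma \ref{opt} with $v=0$ and $\beta=0$ shows that a ray starts at every point $x$. A ray satisfies $\int e_\gamma\le\phi_i(x)-\phi_i^k(x)\le\delta^2$. If $x$ is near a tail, we first go to the tail along a geodesic with unit speed, which adds at most $C_K/k\le C_K\delta^2$ to $\int e_\gamma$. We then use Lemma \ref{rays}. As $\delta\to0$, (P2) follows.

\medskip
\noindent{\it Proof of {\rm(a)}.} We show by induction on the units that
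\begin{equation}\label{zone}
|v_i(x,t)-\Psi_a(t)|\le CR/K\qquad\text{if $a$ has type $i$ and $x$ is near its tail.}
\end{equation}
Lower bounds for $v_i$ come from (\ref{rep}) along an optimal curve, where we drop $e_\gamma\ge0$. Upper bounds come from (\ref{rep}) along the curves in (P2). For a source, this gives (\ref{zone}) directly, since $|\dot y|\le CR$ by (\ref{wells}).

For any other unit, recall that each pad lies on the tails of the units it reads. By the induction hypothesis, along a curve that follows $r$, the right side of (\ref{rep}) without the term $e_\gamma/\delta$ equals $P_r(t)+O(R/K)$. So if an optimal curve follows $r$, then
\begin{equation}\label{act}
P_r(t)-CR/K\le v_i(x,t)\le\Psi_a(t)+CR/K .
\end{equation}
This proves (\ref{zone}).

Since $|y|,|\beta|\le B$, all signals are bounded by $C$. Using (\ref{rep}) with regular curves from an arbitrary point, together with (\ref{zone}), we get $\|v(\cdot,t)\|\le C+CR/K$. We fix $R\geq1$ at least four times this constant $C$. For large $K$ we then have $\|v(\cdot,t)\|\le R/2$. The other estimate in (a) follows from (\ref{wells}) and (\ref{zone}), because $p_\alpha$ lies on the tail of $a_{\alpha j}$.

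\medskip
\noindent{\it Proof of {\rm(b)}.} By (\ref{act}), for large $K$ the branch followed by an optimal curve of $v$ or $v'$ is active. Let $\gamma$ be optimal for $v'$ and use it in (\ref{rep}) for $v$. The terms $e_\gamma$ and $g_i$ cancel, so
\begin{equation}\label{repd}
\Delta v_i(x,t)\le e^{-\lambda_{ii}s_*}\Delta v_i(\gamma(s_*),t-s_*)-\int_0^{s_*}e^{-\lambda_{ii}s}\sum_{j\ne i}\lambda_{ij}\Delta v_j(\gamma(s),t-s)\,ds .
\end{equation}
The reverse inequality holds if $\gamma$ is optimal for $v$. We claim that
\begin{equation}\label{zoned}
|\Delta v_i(x,t)-\Delta\Psi_a(t)|\le E_a(t)+CK^{-1}|\Delta v|_t\qquad\text{for $x$ near the tail of $a$.}
\end{equation}
For a source this follows from (P1), since $|\Delta\dot y(t)|\le C|\Delta v|_t$ by (\ref{wells}). For another unit, suppose that $\gamma$ follows $r$. By induction, the right side of (\ref{repd}) differs from $\Delta P_r(t)$ by at most the integral in (\ref{Ea}) plus $CK^{-1}|\Delta v|_t$. As $r$ is active, (\ref{zoned}) follows.

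For arbitrary $x$, (P1), (\ref{repd}) and (\ref{zoned}) give $\|\Delta v(\cdot,t)\|\le C|\Delta y|_t+CK^{-1}|\Delta v|_t$. This holds at all times, so the left side may be replaced by $|\Delta v|_t$. For large $K$ we get $|\Delta v|_t\le C_0|\Delta y|_t$, with $C_0$ independent of $K$. Finally, insert (\ref{zoned}) into (\ref{wells}) and take $K$ so large that $CC_0/K\le\eta$.\qed

\subsection{Construction of the attractor}

Fix $j\ne1$ with $\lambda_{1j}\ne0$. For each $\alpha$, the unit $a_{\alpha j}$ will have one branch of the form (\ref{sum}), with $L=3$, $\theta_0=0$, $a_1=\alpha$ and $\theta_1=-\lambda/\lambda_{1j}$. The units $a_{\alpha j'}$ with $j'\ne j$ will be null. Then $F_\alpha$ contains the term $\lambda\rho*y_\alpha$, where the kernel $\rho=\rho_1$ depends only on $\Lambda$. For $s\geq0$ put $\bar\rho(s)=\int_s^\infty\rho$, and let $\mu=1+\lambda\int_0^\infty\bar\rho$.

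\begin{lemma}\label{renew}
There are $\nu>0$ and $C_\Lambda>0$ with the following property. Let $y$ be $C^1$ on $(-\infty,t_0]$, with $y$ and $\dot y$ bounded, and set
\[
H=\dot y+\lambda(y-\rho*y),\qquad Z=\mu^{-1}(y+\lambda\bar\rho*y).
\]
Then $\mu\dot Z=H$, and $|y(t-s)-Z(t)|\le C_\Lambda e^{\nu s}|H|_t$ for all $s\ge0$ and $t\le t_0$.
\end{lemma}
\begin{proof}
Since $y-\rho*y=\bar\rho*\dot y$, we have $H=\dot y+\lambda\bar\rho*\dot y=\mu\dot Z$. Let $\mathcal L$ denote the Laplace transform. The entire function
\[
1+\lambda\mathcal L\bar\rho(z)=\frac{z+\lambda-\lambda\mathcal L\rho(z)}{z}
\]
equals $\mu$ at $0$. It has no zero with $\operatorname{Re}z\ge0$, because $|z+\lambda|>\lambda\ge\lambda|\mathcal L\rho(z)|$ there when $z\ne0$. It tends to $1$ at infinity in $\operatorname{Re}z\ge-1$. So it has no zero in $\operatorname{Re}z\ge-\nu$ for some $\nu>0$.

The Paley-Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states that $\omega\in L^1(0,\infty)$ has a resolvent kernel in $L^1(0,\infty)$ if $1+\mathcal L\omega$ has no zero in the closed right half-plane. Apply it to $\omega=\lambda e^{\nu s}\bar\rho$. We get $\dot y=H-\varrho*H$ with $e^{\nu s}\varrho\in L^1$, and hence $|\dot y|_t\le C|H|_t$. Since $Z(t)$ is an average of $y$ over an interval of fixed length ending at $t$, the estimate follows by integration.
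\end{proof}

Embed $N$ in $\R^n$. Choose $r_0\in(0,1)$ so that the nearest point projection $\Pi$ onto $N$ is smooth within distance $3r_0$ of $N$. Let $\tilde X$ be a smooth compactly supported vector field on $\R^n$ with
\[
\tilde X(z)=X(\Pi z)-A(z-\Pi z)\qquad\text{if }\dist(z,N)\le2r_0 .
\]
The constant $A\ge1$ depends only on $N$ and $X$, and is specified in Step 3. Write each component as $\tilde X_\alpha=\psi_\alpha^+-\psi_\alpha^-$, where $-C\,\mathrm{Id}\le D^2\psi_\alpha^\pm\le-\mathrm{Id}$. If $\psi$ is one of these functions, its tangent plane $\ell_\zeta$ at $\zeta$ satisfies
\begin{equation}\label{tangent}
\tfrac12|z-\zeta|^2\le\ell_\zeta(z)-\psi(z)\le C|z-\zeta|^2 .
\end{equation}

Fix a smooth function $\vartheta:\R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. We will use the controls
\[
\beta^*=(1,0,\dots,0),\qquad\beta^z=(\vartheta,\mu\dot\vartheta z)\quad(z\in N).
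\]
Let $B_0\ge1$ bound these controls, their derivatives, and $\max_N|z|$. Put $B=(C_\Lambda+1)B_0+3$.

Let $\eps>0$ be small. For each $\psi=\psi_\alpha^\pm$, we introduce a unit of type $1$ with signal $\Psi_\alpha^\pm$ and error $E_\alpha^\pm$. It has one branch for each point $\zeta$ of a finite $\sqrt\eps$-dense subset of the ball $\{|\zeta|\le B\}$. By (\ref{sum}) we can arrange that
\[
P_\zeta=\ell_\zeta(0)\,\rho_0*\beta_0+\sum_{l=1}^n\partial_l\psi(\zeta)\,\rho_{\zeta l}*y_l .
\]
We use these two units as $a_2$ and $a_3$ in the branch of $a_{\alpha j}$, with coefficients $\mp\eps/\lambda_{1j}$. Then
\begin{gather*}
F_\alpha=\lambda\rho*y_\alpha+\eps\mathcal N_\alpha,\qquad\mathcal N_\alpha=\rho^+*\Psi_\alpha^+-\rho^-*\Psi_\alpha^-,\\
E^\alpha=\eps\,(\rho^+*E_\alpha^++\rho^-*E_\alpha^-),\qquad E_\alpha^\pm=\max_{\zeta\text{ active}}|\Delta P_\zeta-\Delta\Psi_\alpha^\pm| .
\end{gather*}
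All the kernels are supported in an interval $[0,\tau_*]$ independent of $\eps$.

Apply Proposition \ref{real} to this circuit, with $B$ and $\nu$ as above and $\eta=\eps^2$. We set
\[
f=\bar f+\delta g^0,\qquad\kappa=\eps/\mu .
\]
From now on, $C$ and $O(\cdot)$ are independent of $\eps$. For an admissible $v$, let $H$ and $Z$ be as in Lemma \ref{renew}. Note that $|Z|\le B$. Define $\mathcal R$ by
\[
\kappa^{-1}\dot Z=\tilde X(Z)+\mathcal R .
\]

\noindent\textbf{Step 1.} We show that $\mathcal R$ is small. By Proposition \ref{real}(a),
\begin{equation}\label{Hb}
|H_\alpha-\beta_\alpha-\eps\mathcal N_\alpha|\le\eps^2,\qquad|\mathcal N_\alpha|\le C .
\end{equation}
Suppose that $\beta=\beta^*$ on $[t-\eps^{-1/2},t]$. Then $|H|_t\le C\eps$. By Lemma \ref{renew}, $y(t-s)=Z(t)+O(\eps)$ for $0\le s\le2\tau_*$. Hence $P_\zeta(t-s)=\ell_\zeta(Z(t))+O(\eps)$ for $0\le s\le\tau_*$. For these $s$, (\ref{tangent}) gives $\Psi_\alpha^\pm(t-s)=\psi_\alpha^\pm(Z(t))+O(\eps)$, and
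\begin{equation}\label{local}
P_\zeta(t-s)\le\Psi^\pm_\alpha(t-s)+\eta\quad\Longrightarrow\quad|\zeta-Z(t)|\le C\sqrt\eps .
\end{equation}
Since $\kappa^{-1}\dot Z=H/\eps$, we conclude that
\begin{equation}\label{Rsup}
|\mathcal R(t)|\le C\eps .
\end{equation}
The vector $X(\Pi Z)$ is orthogonal to $Z-\Pi Z$. So at almost all such times with $\dist(Z,N)\le2r_0$,
\begin{equation}\label{normal}
\frac d{dt}\dist(Z,N)\le\kappa\big(-A\dist(Z,N)+C\eps\big).
\end{equation}

\noindent\textbf{Step 2.} Let $v$ and $v'$ be admissible for $\beta^*$. We show that
\begin{equation}\label{Rlip}
C^{-1}|\Delta Z(t)|\le\|\Delta v(\cdot,t)\|\le|\Delta v|_t\le2C_0|\Delta Z(t)|,\qquad|\Delta\mathcal R(t)|\le C\sqrt\eps\,|\Delta Z(t)| .
\end{equation}
By Proposition \ref{real}(b),
\begin{equation}\label{Hd}
|\Delta H_\alpha-\eps\Delta\mathcal N_\alpha|(t)\le E^\alpha(t)+\eps^2|\Delta y|_t .
\end{equation}
In particular $|\Delta H|_t\le C\eps|\Delta y|_t$. Lemma \ref{renew}, applied to $\Delta y$, gives $|\Delta y|_t\le|\Delta Z(t)|+C\eps|\Delta y|_t$. Thus $|\Delta y|_t\le2|\Delta Z(t)|$, and the same lemma gives
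\[
|\Delta y(t-s)-\Delta Z(t)|\le C\eps|\Delta Z(t)|,\qquad0\le s\le2\tau_* .
\]
Together with Proposition \ref{real}(b), this proves the first part of (\ref{Rlip}).

If $|\Delta Z(t)|\ge\sqrt\eps$, the second part follows from (\ref{Rsup}). Otherwise, by (\ref{local}), every branch $\zeta$ that is active at a time $t-s$ with $0\le s\le\tau_*$ is within $C\sqrt\eps$ of both $Z(t)$ and $Z'(t)$. For such a branch,
\[
\begin{aligned}
\Delta P_\zeta(t-s)&=D\psi(\zeta)\cdot\Delta Z(t)+O(\eps|\Delta Z(t)|)\\
&=\psi(Z(t))-\psi(Z'(t))+O(\sqrt\eps\,|\Delta Z(t)|).
\end{aligned}
\]
The number $\Delta\Psi^\pm_\alpha(t-s)$ lies between the values of $\Delta P_\zeta(t-s)$ for the two minimizing branches, so it has the same expansion. Hence $\Delta\mathcal N-\Delta(\tilde X(Z))$ and $E^\alpha/\eps$ are $O(\sqrt\eps\,|\Delta Z|)$ at time $t$. Now (\ref{Hd}) completes the proof of (\ref{Rlip}).

\medskip
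\noindent\textbf{Step 3.} We define the set $\mathcal A$ and embed it in $N$. Let
\[
\mathcal V=\big\{\bar u+\delta v:\ v\in C(M,\R^m),\ \|v\|\le R,\ \dist\big((v_1(p_\alpha))_\alpha,N\big)\le r_0\big\}.
\]
Let $\mathcal A$ be the set of values at $t=0$ of the solutions of (\ref{Q}) on $(-\infty,0]$ that stay in $\mathcal V$. These solutions are admissible for $\beta^*$. They satisfy $|y-Z|\le C\eps$, so (\ref{normal}) holds on $(-\infty,0]$ and gives $\dist(Z,N)\le C\eps$. Since also $\|v\|\le R/2$, the set $\mathcal A$ has positive distance from the complement of $\mathcal V$. An orbit starting in $\mathcal A$ remains in $\mathcal A$ as long as it is in $\mathcal V$, so it never leaves $\mathcal V$. Thus $S_t\mathcal A=\mathcal A$.

For such a solution put $q=\Pi Z$ and $w=Z-q$. Choose $\eps'=C\sqrt\eps\le1$ so that $|w|,|\mathcal R|\le\eps'$ and $|\Delta\mathcal R|\le\eps'|\Delta Z|$. Since $D\Pi(Z)w=0$ and $D\Pi(q)X(q)=X(q)$, we have
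\begin{gather*}
\kappa^{-1}\dot q=X(q)+\mathcal R_1,\qquad\kappa^{-1}\dot w=-Aw+\mathcal R-\mathcal R_1,\\
\mathcal R_1=\big(D\Pi(q+w)-D\Pi(q)\big)X(q)+D\Pi(Z)\mathcal R .
\end{gather*}
There is $C_X\ge1$, depending on $N$ and $X$ but not on $A$, such that
\begin{equation}\label{R1}
|\mathcal R_1|\le C_X\eps',\qquad|\Delta\mathcal R_1|\le C_X(|\Delta w|+\eps'|\Delta q|),
\end{equation}
and, almost everywhere,
\[
\kappa^{-1}|\Delta\dot q|\le C_X(|\Delta q|+|\Delta w|),\qquad\kappa^{-1}\frac d{dt}|\Delta w|\le-(A-C_X)|\Delta w|+C_X\eps'|\Delta q| .
\]
Take $A=4C_X$. Then $\Theta=|\Delta w|-\eps'|\Delta q|$ satisfies $\dot\Theta\le-2C_X\kappa\Theta$. It is bounded on $(-\infty,0]$, so $\Theta\le0$. That is, $|\Delta w|\le\eps'|\Delta q|$.

By (\ref{Rlip}), the whole solution on $(-\infty,0]$ is determined by its value at $t=0$, and also by $q(0)$. Moreover, $q(0)$ defines a bi-Lipschitz map from $\mathcal A$ onto a subset of $N$. On this subset, $Y=X+\mathcal R_1$ is a well defined vector field tangent to $N$, and $\dot q=\kappa Y(q)$. By (\ref{R1}), $\|Y-X\|_{\rm Lip}\le C\sqrt\eps$, which is less than $\eps_0$ for small $\eps$.

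\medskip
\noindent\textbf{Step 4.} We show that this subset is all of $N$. For $z\in N$, let $\bar u+\delta v^z$ be the solution with control $\beta^z$ such that $v^z=0$ for $t\le0$. Consider it as long as $v^z$ is admissible.

For $0\le t\le1+\eps^{-1/2}$, (\ref{Hb}) gives $|Z(t)-\vartheta(t)z|\le C\sqrt\eps$. At later times (\ref{normal}) applies, so $\dist(Z,N)\le C\sqrt\eps$. By Lemma \ref{renew},
\[
|y|\le|Z|+C_\Lambda(B_0+C\eps)\le B-1 .
\]
Since also $\|v^z\|\le R/2$, the function $v^z$ is admissible for all time. The solution lies in $\mathcal V$ for $t\ge1+\eps^{-1/2}$.

The maps $z\mapsto\Pi Z^z(t)$, $t\ge1$, are jointly continuous in $(z,t)$ by (\ref{dep}). For $t=1$ the map is $C\sqrt\eps$-close to the identity of $N$. So all of them have degree one modulo $2$ and are surjective. Given $q_0\in N$ and $l\in\mathbb N$, choose $z_l$ with $\Pi Z^{z_l}(l)=q_0$. By Lemma \ref{lip}, a subsequence of $\bar u+\delta v^{z_l}(\cdot,l+\cdot)$ converges locally uniformly. The limit solves (\ref{Q}), stays in $\mathcal V$, and has $q(0)=q_0$.

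Let $\iota:N\to\mathcal A$ be the inverse of the map in Step 3. Then $\mathcal A=\iota(N)$ is compact, and $S_t\circ\iota=\iota\circ\Phi^Y_{\kappa t}$.

\medskip
\noindent\textbf{Step 5.} We show that $\mathcal A$ is an attractor, by a standard argument from \cite{Co}. For each $r>0$ there is $t_r$ such that
\begin{equation}\label{conley}
t\ge t_r\ \text{ and }\ S_s\varphi\in\mathcal V\text{ for all }s\in[0,t]\quad\Longrightarrow\quad\dist(S_t\varphi,\mathcal A)<r .
\end{equation}
Otherwise Lemma \ref{lip} would produce a solution on $(-\infty,0]$ that stays in $\mathcal V$ and ends outside $\mathcal A$. Fix $r$ so that the $2r$-neighborhood of $\mathcal A$ lies in $\mathcal V$. By (\ref{dep}), the orbits starting in a small neighborhood $\mathcal U$ of $\mathcal A$ stay within $r$ of $\mathcal A$ up to time $t_r$. By (\ref{conley}) and continuity, they do so forever. Applying (\ref{conley}) with smaller values of $r$, we see that they approach $\mathcal A$ uniformly. This proves Theorem \ref{T1}.\qed

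\section{Proof of Theorem \ref{T2}}\label{S3}

We perturb the potential of Theorem \ref{T1}. What survives of the dynamics is then detected by topology.

\medskip
\noindent\textbf{Step 1.} We prove (i). Apply Theorem \ref{T1} with $Y$ so close to $X$ that their flows differ by less than $\eps_0/2$ up to time $1/\eps_0$. Denote the resulting potential and semigroup by $f^0$ and $S^0_t$. Let $\mathcal U_r$ be the open $r$-neighborhood of $\iota(N)$. Extend $\iota^{-1}$ to a Lipschitz map into $\R^n$ and compose it with $\Pi$. This gives a Lipschitz map $q$ from a neighborhood of $\iota(N)$ to $N$.

For small $r$ there are $r'<r$ and $t_0>0$ such that $S^0_t\mathcal U_{r'}\subset\mathcal U_{r/2}$ for $t\ge0$ and $S^0_t\mathcal U_{r'}\subset\mathcal U_{r'/3}$ for $t\ge t_0$. Let $f$ be close to $f^0$, and let $S_t$ be its semigroup. By (\ref{dep}), $S_t\mathcal U_{r'}\subset\mathcal U_r$ for $t\le t_0$, and $S_t\mathcal U_{r'}\subset\mathcal U_{r'/2}$ for $t_0\le t\le2t_0$. By iteration, the last inclusion holds for all $t\ge t_0$. By Lemma \ref{lip}, $\bigcup_{t\ge2}S_t\mathcal U_{r'}$ is relatively compact. Hence
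\[
\mathcal A_f=\bigcap_{s\ge0}\overline{\bigcup_{t\ge s}S_t\mathcal U_{r'}}\ \subset\ \mathcal U_{r'}
\]
is an attractor. If first $r$ and then $\|f-f^0\|$ are small enough, (\ref{dep}) gives the estimate (\ref{approx}) for all $\varphi\in\bigcup_{t\ge0}S_t\mathcal U_{r'}$. Each map $q\circ S_t\circ\iota$ is homotopic to the identity of $N$, so it is surjective. Letting $t\to\infty$ gives $q(\mathcal A_f)=N$.

\medskip
\noindent\textbf{Step 2.} We prove (ii) by counting orbits in the universal cover, as in Manning \cite{Ma}. Let $N$ be the mapping torus of the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of the two-dimensional torus, and let $X$ generate the suspension flow. With $\ell=(3+\sqrt5)/2$, the universal cover is $\R^3$ with the metric
\[
\ell^{2z_3}dz_1^2+\ell^{-2z_3}dz_2^2+dz_3^2,
\]
and $X$ lifts to $\partial_{z_3}$. Apply Step 1 with a small $\eps_0$. For $\varphi\in\mathcal U_{r'}$, the estimate (\ref{approx}) shows that every lift of $t\mapsto q(S_t\varphi)$ satisfies
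\begin{equation}\label{up}
z_3(t)\ge z_3(0)+\kappa t/2-1 .
\end{equation}
In particular, $\mathcal A_f$ contains no stationary solution.

Let $\gamma:[0,1]\to N$ be a noncontractible loop in the torus $\{z_3=0\}$. Lift the homotopy $q\circ S_t\circ\iota\circ\gamma$ to curves $\tilde\gamma_t$, with $\tilde\gamma_0$ in $\{z_3=0\}$. The endpoints of $\tilde\gamma_t$ differ by a fixed deck transformation. It shifts $z_1$ by a nonzero constant, because the eigendirections have irrational slope. By (\ref{up}), a path of length at most one starting on $\tilde\gamma_t$ changes $z_1$ by at most $\ell^{2-\kappa t/2}$. Hence $\tilde\gamma_t$ contains at least $C^{-1}\ell^{\kappa t/2}$ points at mutual distance at least one.

Fix $r_1\in(0,1)$ smaller than the injectivity radius of $N$. Cut $[0,1]$ into finitely many intervals whose images under $\tilde\gamma_0$ have diameter less than $r_1$. A fixed proportion of the points above come from one interval. For any two of these, the lifted orbits are at distance exactly $r_1$ at some time in $[0,t]$, and then so are their projections to $N$.

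Since $q$ is Lipschitz and (\ref{dep}) holds, we obtain exponentially many separated orbits of $S_1$ in the compact forward invariant set $\mathcal A_f\cup\bigcup_{t\ge0}S_t\iota(N)$. So $S_1$ has positive topological entropy on this set. All its invariant probability measures are carried by $\mathcal A_f$. By the variational principle, the entropy on $\mathcal A_f$ is positive.\qed

\appendix

\section{The Cauchy problem}\label{AppA}

We use standard facts on single equations, see \cite{Ba,Tr}. Let $h$ be continuous and coercive, and let $V(x,t)$ be continuous. The equation $\partial_tu+h(x,Du)=V$ has a unique continuous solution for each continuous initial datum. Two solutions, with right sides $V$ and $V'$, satisfy
\[
\|\Delta u(\cdot,t)\|\le\|\Delta u(\cdot,0)\|+\int_0^t\|\Delta V(\cdot,s)\|\,ds .
\]
Indeed, comparison holds when one of the two functions is Lipschitz, smooth data give Lipschitz solutions, and the general case follows by approximation. For $h=\frac12|p|^2$ and $T>0$, the Lax-Oleinik formula reads
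\begin{equation}\label{LO}
u(x,t)=\min_{\gamma(0)=x}\Big\{u(\gamma(T),t-T)+\int_0^T\big(\tfrac12|\dot\gamma(s)|^2+V(\gamma(s),t-s)\big)ds\Big\}.
\end{equation}

Picard iteration on the coupling term shows that (\ref{E}) is well posed. This remains true for a continuous matrix $\Lambda(x)$ and with a continuous right side $f(x,t)$. Gronwall's inequality gives
\begin{equation}\label{dep}
\|\Delta u(\cdot,t)\|\le e^{Ct}\Big(\|\Delta u(\cdot,0)\|+\int_0^t\|\Delta f(\cdot,s)\|\,ds\Big),
\end{equation}
where $C$ depends only on $\Lambda$. Each component of a solution of (\ref{Q}) satisfies (\ref{LO}) with $V=(f-\Lambda u)_i$.

\begin{lemma}\label{lip}
Let $u$ solve {\rm(\ref{Q})} on $M\times[0,2]$ with a continuous potential $f(x,t)$. Suppose that $|u|$, $|f|$ and $|\partial_tf|$ are bounded by $L$. Then $u$ is Lipschitz on $M\times[1,2]$, with a constant depending only on $L$ and $\Lambda$.
\end{lemma}
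\begin{proof}
We use the homogeneity of the Hamiltonian, as in \cite{BC}. For $\theta\in[1/2,1]$, the function $\theta u(x,\theta t)$ solves (\ref{Q}) with the potential
\[
\theta^2f(x,\theta t)+(\theta-\theta^2)\Lambda u(x,\theta t).
\]
By (\ref{dep}), $\|u(\cdot,\theta t)-u(\cdot,t)\|\le C(1-\theta)$. So $u$ is Lipschitz in $t$ on $[1,2]$. The equation then gives $|Du_i|\le C$ in the viscosity sense.
\end{proof}

\section{Proof of Theorem \ref{T3} and Corollary \ref{cor}}\label{AppB}

Put $\|w\|_\xi=\max_i\max_M|w_i|/\xi_i$. For $w\in C(M,\R^m)$ with $\|w\|_\xi=R$ and for $\vs=\pm1$, define the deficit $\mathcal D(x,i,\vs)=\xi_iR-\vs w_i(x)\ge0$. With $\vs_{ij}=\operatorname{sgn}(-\lambda_{ij}(x))$, condition (D) gives
\begin{equation}\label{deficit}
\vs(\Lambda w)_i(x)\ge\sigma_0\xi_iR-\lambda_{ii}(x)\mathcal D(x,i,\vs)+\sum_{j\ne i,\ \lambda_{ij}(x)\ne0}|\lambda_{ij}(x)|\,\mathcal D(x,j,\vs\vs_{ij}).
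\end{equation}

\noindent\textbf{Step 1.} We prove that
\begin{equation}\label{contr}
\|S_t\varphi-S_t\varphi'\|_\xi\le e^{-\sigma_0t}\|\varphi-\varphi'\|_\xi .
\end{equation}
By (\ref{dep}), we may assume that the data are smooth. A smooth $\varphi$ is a stationary solution for some continuous right side, so $\|S_s\varphi-\varphi\|\le Cs$ for $s\le1$. By (\ref{dep}) and coercivity, the two solutions are Lipschitz on bounded time intervals.

Let $w$ be the difference of two Lipschitz solutions, and let $\psi$ be a $C^1$ function of time. Suppose that $\vs w_i-\psi$ has a local maximum at $(x,t)$, relative to times up to $t$. The usual doubling of variables, in which the gradients stay bounded, gives
\begin{equation}\label{max}
\dot\psi(t)+\vs(\Lambda w)_i(x,t)\le0 .
\end{equation}
Let $\eps>0$ and $R(t)=(\|\varphi-\varphi'\|_\xi+\eps)e^{-(\sigma_0-\eps)t}$. At a first time when $\|w(\cdot,t)\|_\xi=R(t)$, the inequalities (\ref{deficit}) and (\ref{max}) would give $\dot R+\sigma_0R\le0$, which is false. Letting $\eps\to0$ proves (\ref{contr}).

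If $\sigma_0>0$, the maps $S_t$ with $t>0$ are commuting contractions. They have a unique common fixed point, and the theorem follows in this case.

\medskip
\noindent\textbf{Step 2.} Let $\sigma_0=0$. We construct a stationary solution. For $0<\eps\le1$, Step 1 gives a stationary solution $w$ for the matrix $\Lambda_\eps=\Lambda+\eps\,\mathrm{Id}$. Put $R=\|w\|_\xi$. By (L), $w$ is $C(1+R)$-Lipschitz.

Fix $r>0$ smaller than the injectivity radius of $M$, and suppose that $\mathcal D(x,i,\vs)\le D_0$. The function $\vs w_i-(D_0+1)r^{-2}d(\cdot,x)^2$ has a maximum point $x'$, and it satisfies $d(x,x')<r$ and $\mathcal D(x',i,\vs)\le D_0$. The gradient of the test function at $x'$ has norm at most $2(D_0+1)/r$. So the equation bounds $\vs(\Lambda_\eps w)_i(x')$ from above in terms of $D_0$ and $r$. By (\ref{deficit}) for $\Lambda_\eps$, we get $\mathcal D(x',j,\vs\vs_{ij})\le D_1$ for every $j\neq i$ such that $\lambda_{ij}$ vanishes nowhere. The constant $D_1$ depends on $D_0$ and $r$, but not on $\eps$.

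Start from a triple with $\mathcal D(x,i,\vs)=0$, and repeat this along a negative closed walk at $i$, of length $l$. We arrive at a point $x''$ with $d(x,x'')\le lr$ and $\mathcal D(x'',i,-\vs)\le C_r$. Therefore
\[
2\xi_iR-C_r\le|w_i(x)-w_i(x'')|\le C(1+R)\,lr .
\]
For small $r$, this bounds $R$ independently of $\eps$. By compactness and stability, there is a stationary solution $v$ for $\Lambda$.

\medskip
\noindent\textbf{Step 3.} We prove convergence when $\sigma_0=0$. By (\ref{contr}), it suffices to consider smooth $\varphi$. Then $S_t\varphi$ is bounded and Lipschitz in $(x,t)$, uniformly for $t\ge0$, and $\|S_t\varphi-v\|_\xi$ decreases to a limit $R$. A sequence of time translates converges to a Lipschitz solution $u$ on $M\times\R$, and $w=u-v$ satisfies $\|w(\cdot,t)\|_\xi=R$ for all $t$.

At $t=0$, take a triple with $\mathcal D(x,i,\vs)=0$. By (\ref{max}) with $\psi$ constant and by (\ref{deficit}), we have $\mathcal D(x,j,\vs\vs_{ij})=0$ whenever $j\ne i$ and $\lambda_{ij}(x)\ne0$. Going around a negative closed walk gives $\mathcal D(x,i,-\vs)=0$. The two deficits $\mathcal D(x,i,\pm\vs)$ add up to $2\xi_iR$, so $R=0$. Thus every solution converges to $v$, and $v$ is the only stationary solution.\qed

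\medskip
\noindent{\it Proof of Corollary \ref{cor}.}
Part (3) restates Theorems \ref{T1} and \ref{T2}. Part (2) follows from (\ref{sigma}), Lemma \ref{frus} and Theorem \ref{T3}.

For part (1), note that $S_t(\varphi+c)=S_t\varphi+e^{-t\Lambda}c$ for $c\in\R^m$. Suppose that $\mathcal A$ is an attractor. If an eigenvalue has negative real part, then there are unbounded orbits starting arbitrarily close to $\mathcal A$, which is impossible. If an eigenvalue has zero real part, there are $t_0>0$ and arbitrarily small $c\ne0$ with $e^{-t_0\Lambda}c=c$. Then $\mathcal A+c$ is invariant under $S_{t_0}$ and is attracted by $\mathcal A$. So $\mathcal A+c\subset\mathcal A$, which contradicts compactness.\qed

\end{document}
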